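\documentclass[11pt,letterpaper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{Tight Envy Bounds in Online Fair Division\\ for Personalized $2$-Value Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider $n$ additive agents and a stream of indivisible goods, each of which must be assigned permanently on arrival. In a \emph{personalized $2$-value instance} every agent has her own high and low value. For such instances, \citet{ALMT25} maintain a $1/(2n-1)$-MMS allocation that eventually becomes $1/4$-MMS, and they maintain EF2 when the next $n-1$ goods can be previewed. We give a deterministic algorithm with no preview whose allocation is \emph{EF2 and $1/2$-EF1 at every time step}. Both guarantees are best possible for every $n\ge2$. They imply the factor $1/(2n-1)$, and the eventual factor $1/4$ is replaced by one that is at least $1/2$ and tends to $1$. We then show that with a preview of $\ell$ goods the best EF1 factor is still $1/2$ when $\ell\le(n-2)/3$, and is $1-\Theta(n/(n+\ell))$ in general. Hence no finite preview gives exact EF1, which refutes a conjecture of the same authors. In contrast, if the whole stream is known, an allocation that is EF1 at every step always exists and can be found in polynomial time. Finally, for values in an interval $[1,\alpha]$, we determine the best online EF1 and MMS factors up to small absolute constants.
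\end{abstract}

\section{Introduction}\label{sec:intro}

Much of the theory of fair division assumes that all resources are on the table when the division is made. In that case indivisibility costs little: an allocation that is \emph{envy-free up to one good} (EF1) always exists \citep{LMMS04,Budish11}. A food bank, however, has to pass on each donation before it sees the next one, and it would like its recipients to be treated fairly at all times. In this \emph{online} setting, no deterministic algorithm achieves a positive approximation of EF1 or of \emph{maximin share fairness} (MMS) for general additive valuations \citep{HPPZ19,ZBW23}. The same is true when there are only three possible values \citep{WW25}. At the other extreme, EF1 can be maintained when all values are $0$ or $1$ \citep{AAGW15}.

Between these cases lie the \emph{personalized $2$-value instances}, where agent $i$ values every good at either $\alpha_i$ or $\beta_i\le\alpha_i$. The main result of \citet{ALMT25} is an algorithm for these instances that is $1/(2n-1)$-MMS at every step, which is optimal. The factor improves to $1/4$ for an agent who has seen $n$ high-valued goods. Much less is known about envy. The same paper shows that two agents cannot be guaranteed more than $1/2$-EF1, and \citet{WW25} attain this factor for two agents. For general $n$, \citet{ALMT25} bound envy by using \emph{foresight}: with a preview of $n-1$ goods they obtain EF2 at all steps and EF1 at multiples of $n$. They conjecture that linear foresight is enough for EF1 at all steps. They also ask whether sublinear foresight is useful, and what the tight guarantees are when the values lie in a bounded interval. We address all of these questions.

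\medskip
\noindent\textbf{Contribution and Technical Considerations.}
All algorithms below are deterministic, and all results hold for every $n\ge2$.
\begin{itemize}[leftmargin=20pt,itemsep=3pt]
\item Without foresight, Algorithm~\ref{alg:queue} keeps the envy of every agent $i$ at most $\alpha_i+\beta_i$. Its allocation is always EF2 and $1/2$-EF1, and it is $k/(k+1)$-EF1 from time $(k+1)n-1$ onward (Theorem~\ref{thm:main} and Corollary~\ref{cor:envy}). To our knowledge, no positive EF1 factor independent of the values was known for $n\ge3$.

\item The same allocation is always $1/(2n-1)$-MMS. It is $1/2$-MMS for an agent who has seen $n$ high-valued goods, and the factor tends to $1$ (Corollary~\ref{cor:mms}). Each agent receives a $1/n$ fraction of her high-valued goods, rounded down, compared with $1/(3n-2)$ in \citet{ALMT25}.

\item The factor $1/2$, the additive envy bound and the rate at which the EF1 factor converges to $1$ are all optimal, even with foresight of length $(n-2)/3$ (Theorem~\ref{thm:short}).

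\item With foresight of length $\ell$, the best EF1 factor is $1-\Theta(n/(n+\ell))$ (Theorem~\ref{thm:long} and Corollary~\ref{cor:tradeoff}), so the conjecture above is false. With full knowledge of the stream, exact EF1 can be maintained (Theorem~\ref{thm:offline}).

\item For values in $[1,\alpha]$, the best factors without foresight are $\Theta(1/\sqrt\alpha)$ for EF1 and $\Theta(1/\min\{\alpha,\sqrt{n\alpha}\})$ for MMS (Theorems~\ref{thm:interval} and~\ref{thm:interval-lb}). The reduction of \citet{ALMT25} gives $1/((2n-1)\sqrt\alpha)$ for MMS.
\end{itemize}
An agent cares about the number of high-valued goods in a bundle and about its size. Either quantity is easy to balance alone, but balancing sizes forces us to give goods to agents who do not want them while others do. Our algorithm passes over an interested agent only if it is not her turn, or if she is two goods ahead of the smallest bundle. The key invariant says that such a lead pays for the good she misses, so losses never accumulate. For full foresight, we match blocks of $n$ goods starting from the \emph{last} block, and we keep an acyclic graph that records who will envy whom later on.

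\medskip
\noindent\textbf{Further Related Work.}
Fairness at every step was formalized as \emph{temporal} fairness by \citet{ELLNT25} and \citet{CES25}. With full information, temporal-EF1 allocations exist for two additive agents but not always for three \citep{HPPZ19}. \citet{ELLNT25} prove existence for several restricted classes, including two types of goods and generalized binary valuations. A personalized $2$-value instance can have $2^n$ types of goods, so the online cyclic rule of \citet{CLT26}, which is EF$\lceil k/2\rceil$ for $k$ types, gives an exponential bound here. \citet{Chen26} uses a backward sweep, different from ours, to obtain $1/(n-1)$-temporal-EF1 and $1/n$-temporal-MMS for known additive instances. \citet{AGMP26} maintain EF1 for personalized $k$-value instances by holding goods back in a buffer, which our model forbids. They also show that foresight does not give exact EF1 with \emph{three} values.

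We borrow several ideas. Our queue is a variant of the rule of \citet{AAGW15} for binary values. Matching blocks of $n$ goods along a topological order comes from \citet{ALMT25}, and trading along cycles from \citet{LMMS04}. Theorems~\ref{thm:short} and~\ref{thm:interval-lb} build on examples of \citet{ALMT25} and \citet{WW25}. Outlasting a preview with uninformative goods, as in Theorem~\ref{thm:long}, also appears in \citet{AGMP26}.

\section{Preliminaries}\label{sec:prelims}

There is a set $N=\{1,\dots,n\}$ of $n\ge2$ agents with additive valuations $v_i$. Good $g_t$ arrives at time $t\in\{1,\dots,m\}$ and must be assigned before the next one arrives. Let $M_t=\{g_1,\dots,g_t\}$, and let $(A_1^t,\dots,A_n^t)$ be its partition at the end of step $t$; we often drop the superscript. An algorithm has \emph{foresight of length $\ell$} if it knows the values of $g_1,\dots,g_{t+\ell}$ when it assigns $g_t$. Unless stated otherwise, $\ell=0$. \emph{Round} $r$ consists of the goods $g_{(r-1)n+1},\dots,g_{rn}$.

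\begin{definition}[Restricted Instances]
In a \emph{personalized $2$-value instance}, each agent $i$ has numbers $\alpha_i\ge\beta_i\ge0$ with $v_i(g)\in\{\alpha_i,\beta_i\}$ for all $g$. In a \emph{personalized interval-restricted instance}, she has a number $\alpha_i>1$ with $v_i(g)\in[1,\alpha_i]$ for all $g$. We drop ``personalized'' when these numbers are common to all agents.
\end{definition}

As in \citet{ALMT25}, the algorithm knows these numbers; Section~\ref{sec:unknown} removes this assumption. In a personalized $2$-value instance, $g$ is \emph{high} for $i$ if $v_i(g)=\alpha_i$, and \emph{low} otherwise. Let $h_i(S)$ and $\bar h_i(S)$ count the goods of $S$ that are high and low for $i$, respectively. Then
\begin{equation}\label{eq:value}
v_i(S)=\beta_i|S|+(\alpha_i-\beta_i)\,h_i(S).
\end{equation}
We write $v_i^-(S)$ for the value of $S$ after a most valuable good for $i$ is removed, with $v_i^-(\emptyset)=0$. The symbol $\ind{\cdot}$ denotes an indicator.

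\begin{definition}[Fairness Notions]
An allocation of $M_t$ is \emph{$\rho$-EF$k$ for agent $i$} if for every $j\ne i$ there is $S\subseteq A_j$ with $|S|\le k$ and $v_i(A_i)\ge\rho\, v_i(A_j\setminus S)$. It is \emph{$\rho$-MMS for $i$} if $v_i(A_i)\ge\rho\,\mu_i(t)$, where $\mu_i(t)$ is the maximum, over partitions of $M_t$ into $n$ parts, of the value of the worst part for $i$. We omit ``for $i$'' if the property holds for all agents, omit $\rho$ if $\rho=1$, and add \emph{temporal} if the property holds for all $t$.
\end{definition}

Note that $\mu_i(t)\le v_i(M_t)/n$. The next lemma turns bounds on counts into bounds on envy.

\begin{lemma}\label{lem:count}
In a personalized $2$-value instance, suppose that $h_i(A_j)\le h_i(A_i)+1$ and $|A_j|\le|A_i|+s$ for all $j\neq i$, where $s\in\{1,2\}$. Then $v_i^-(A_j)\le v_i(A_i)+(s-1)\beta_i$ for all $j\ne i$, and the allocation is EF$s$ for $i$.
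\end{lemma}
\begin{proof}
Assume $A_j\neq\emptyset$, and let $B$ be $A_j$ without a most valuable good. Then $h_i(B)\le h_i(A_i)$ and $|B|\le|A_i|+s-1$, so \eqref{eq:value} gives the inequality. If $s=2$ and $B\ne\emptyset$, removing any further good removes value at least $\beta_i$.
\end{proof}

The second lemma is standard; see \citet[Proposition~3.6]{ABM18}.

\begin{lemma}\label{lem:mms}
For additive valuations, $\mu_i(t)\le v_i(A_i^t)+\sum_{j\ne i}v_i^-(A_j^t)$. In particular, $\rho$-EF1 implies $\rho/(n-1+\rho)$-MMS.
\end{lemma}
\begin{proof}
Mark a most valuable good for $i$ in each nonempty $A_j^t$ with $j\ne i$. At most $n-1$ goods are marked, so every partition into $n$ parts has a part with no marked good.
\end{proof}

\section{Impossibility Results Persist with Foresight}\label{sec:impossibility}

Against a deterministic algorithm with foresight of length $\ell$, we may choose the values of $g_{t+\ell+1}$ after seeing who received $g_1,\dots,g_t$. Our first result extends the two-agent bound of \citet[Theorem~3.1]{ALMT25} to all $n$, to short foresight, and to algorithms that are excused for an arbitrarily long initial period.

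\begin{theorem}\label{thm:short}
Let $k\ge1$ and $0\le\ell\le(n-2)/3$. For every deterministic algorithm with foresight of length $\ell$, there is a $2$-value instance with $\alpha=k+3$ and $\beta=1$ on which, at some time $t\ge(k-1)n$, two agents $i,j$ satisfy
\[
v_i^-(A_j^t)\ge v_i(A_i^t)+\beta\qquad\text{and}\qquad v_i(A_i^t)\le\tfrac{k}{k+1}\,v_i^-(A_j^t).
\]
In particular, no such algorithm is $(1/2+\varepsilon)$-temporal-EF1 for any $\varepsilon>0$.
\end{theorem}
\begin{proof}
Both inequalities hold if $A_i$ has no good that is high for $i$ and one of the following occurs:
\begin{enumerate}[label=(\Alph*),itemsep=0pt]
\item $|A_i|\le k$ and $|A_j|\ge|A_i|+2$;
\item $|A_i|\le k+1$ and $h_i(A_j)\ge2$.
\end{enumerate}
For (B), we use $(k+1)/(k+3)\le k/(k+1)$. Suppose that the algorithm avoids both events at all times $t\ge(k-1)n$.

The first $(k-1)n$ goods are low for everyone. By (A), every agent then holds exactly $k-1$ goods. In rounds $k$ and $k+1$, a good will be high only for agents who have already received a good in that round. Hence, by (A), every agent receives exactly one good in each of these rounds, and it is low for her.

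In round $k$, the $s$-th good is high exactly for the recipients of the first $s-\ell-1$ goods of the round. Name the agents $1,\dots,n$ in the order in which they are served in this round. Then $A_b$ contains a good that is high for $a$ whenever $b-a>\ell$.

In round $k+1$, the first $\ell+1$ goods are low for everyone. Let $w$ be the recipient of the first one. The other $n-\ell-1\ge2\ell+1$ goods are high only for $w$. They go to distinct agents other than $w$, so one of them goes to an agent $u$ with $|u-w|>\ell$. If $u>w$, then $h_w(A_u)=2$, which is event (B). So $u<w$, and we have $h_u(A_w)\ge1$ and $h_w(A_u)\ge1$.

Finally, $n-1$ goods arrive that are high for everyone. The first of them to go to $u$ or $w$ causes (B) for the other of the two. If none goes to $u$ or $w$, one of the remaining $n-2$ agents gets two of them, which causes (B) for $w$. This is a contradiction.
\end{proof}

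Longer foresight does help, as Section~\ref{sec:foresight} shows, but it never yields exact EF1. The next instance uses close values to force equal bundle sizes. The algorithm then cannot make up for its first decision before the consequences come into view.

\begin{theorem}\label{thm:long}
Let $\ell\ge0$, $q=\lceil(\ell+1)/n\rceil$ and $\varepsilon>0$. No deterministic algorithm with foresight of length $\ell$ is $\big(\frac{2q+6}{2q+7}+\varepsilon\big)$-temporal-EF1 on all $2$-value instances with $\alpha=3$ and $\beta=2$.
\end{theorem}
\begin{proof}
Say that the algorithm \emph{fails} if at some time $v_i^-(A_j)>v_i(A_i)$ for an agent $i$ with $v_i(A_i)\le2q+6$. All values are integers, so it suffices to force a failure. Let $w$ be the recipient of $g_1$ in the stream below. Since $qn\ge\ell+1$, the part that depends on $w$ is not visible at time $1$.
\begin{center}
\begin{tabular}{lc|c|c|c|c}
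& $g_1$ & $g_2,\dots,g_{qn}$ & round $q+1$ & round $q+2$ & last good\\
agent $w$: & $3$ & $2\ \cdots\ 2$ & $3\ \cdots\ 3\ \ 2$ & $3\ \cdots\ 3\ \ 2$ & $3$\\
all others: & $3$ & $2\ \cdots\ 2$ & $3\ \cdots\ 3\ \ 3$ & $3\ \cdots\ 3\ \ 3$ & $3$
\end{tabular}
\end{center}
Suppose that the algorithm never fails. We use two observations.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item Let $r\le q+2$. If every agent starts round $r$ with $r-1$ goods, at most one of them high for her, then every agent gets exactly one good in round $r$. Otherwise some $j$ gets a second good while some $i$ has had none, and $v_i(A_i)\le2r-1<2r\le v_i^-(A_j)$.
\item If $|A_j|=|A_i|+1$ and $h_i(A_j)=h_i(A_i)+2$, then $v_i^-(A_j)=v_i(A_i)+1$ by \eqref{eq:value}.
\end{enumerate}
By (i), every agent gets one good in each of the rounds $1,\dots,q+1$. At the start of round $q+1$ we have $h_i(A_w)=h_i(A_i)+1$ for all $i\ne w$, and all goods of the round are high for such $i$. By (ii), $w$ cannot be served before any other agent. So she gets the last good of the round, which is low for her.

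Now every agent holds exactly one good that is high for her, and still $h_i(A_w)=h_i(A_i)+1$ for $i\neq w$. The same argument therefore applies to round $q+2$. After that round all bundles have size $q+2$, and for every $i\ne w$,
\[
h_i(A_i)=2,\qquad h_i(A_w)=3,\qquad h_w(A_w)=1,\qquad h_w(A_i)=2.
\]
Whoever receives the last good, (ii) applies to an agent whose value is at most $2(q+2)+2$. This is a failure.
\end{proof}

\section{A Tight Algorithm for Envy}\label{sec:main}

Our Capped-Queue algorithm (Algorithm~\ref{alg:queue}) starts with a Phase~0 in which every agent gets one good. From then on it keeps the agents in a queue, and we write $i\prec j$ when $i$ is ahead of $j$. A good goes to the first agent in the queue who finds it high, except that agents who are two goods ahead of the smallest bundle are skipped. If there is no such agent, the good is used to fill a smallest bundle. Each step takes $O(n)$ time.

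\begin{algorithm}[ht]
\caption{Capped-Queue}\label{alg:queue}
\begin{algorithmic}[1]
\For{$t=1,\dots,n$} \Comment{Phase 0.}
\State Give $g_t$ to an agent with an empty bundle, one for whom it is high if possible.
\EndFor
\State Form the queue: first the agents who got a good that is low for them, in the order in which they were served, and then all other agents.
\For{each further good $g$}\label{line:loop}
\State $c\gets\min_i|A_i|$; call agent $i$ \emph{full} if $|A_i|=c+2$.
\If{$g$ is high for some agent who is not full} \Comment{High step.}
\State Give $g$ to the \emph{first} such agent in the queue, and move her to the back.
\Else \Comment{Low step; the queue does not change.}
\State Give $g$ to the \emph{last} agent in the queue among those with $c$ goods.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:queue} builds an allocation such that, for every time $t$ and all agents $i\ne j$:
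\begin{enumerate}[leftmargin=20pt,itemsep=2pt]
\item $|A_i^t|\le1$ if $t\le n$, and $|A_i^t|\ge1$ if $t\ge n$.
\item $h_i(A_j^t)\le h_i(A_i^t)+1$. Consequently, $h_i(A_i^t)\ge\lfloor h_i(M_t)/n\rfloor$.
\item $|A_j^t|\le|A_i^t|+2$. Consequently, $|A_i^t|\ge\lfloor(t+1)/n\rfloor-1$.
\end{enumerate}
\end{theorem}

The proof tracks two differences, both from the point of view of agent $i$:
\[
d_{ij}=h_i(A_j)-h_i(A_i)\qquad\text{and}\qquad e_{ij}=\bar h_i(A_i)-\bar h_i(A_j).
\]
They are linked by the identity
\begin{equation}\label{eq:identity}
d_{ij}=|A_j|-|A_i|+e_{ij}.
\end{equation}
We call an allocation together with a queue \emph{safe} if, for all $i\ne j$,
\begin{equation}\label{eq:safe}
|A_j|\le|A_i|+2,\qquad d_{ij}\le\ind{i\prec j},\qquad e_{ij}\le1.
\end{equation}
The second condition says that an agent may be one high good behind only those agents over whom she has priority. The third protects her while she is being skipped: by \eqref{eq:identity}, a lead in size is then also a lead in high goods, up to one good. We prove the following lemma in Section~\ref{sec:lemma}.

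\begin{lemma}\label{lem:safe}
An iteration of the loop in line~\ref{line:loop} turns any safe state into a safe state.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~1 holds by construction, and it implies the first inequalities of parts~2 and~3 for $t\le n$.

We claim that the state at time $n$ is safe. All bundles are singletons, so we only need to show that $d_{ij}=1$ implies $i\prec j$. If $d_{ij}=1$, then $i$'s good is low for $i$ and $j$'s good is high for $i$. If $j$'s good is high for $j$, then $i\prec j$ by the definition of the queue. Otherwise, that good was low for every agent whose bundle was empty when it arrived. Thus $i$ was served before $j$, and again $i\prec j$.

By Lemma~\ref{lem:safe}, all later states are safe, which gives the first inequalities of parts~2 and~3. Summing them over $j$ gives $h_i(M_t)\le n\,h_i(A_i^t)+n-1$ and $t\le n|A_i^t|+2n-2$, from which the consequences follow.
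\end{proof}

\begin{corollary}\label{cor:envy}
On every personalized $2$-value instance, Algorithm~\ref{alg:queue} guarantees
\begin{equation}\label{eq:additive}
v_i^-(A_j^t)\le v_i(A_i^t)+\beta_i\qquad\text{for all $t$ and all $i\neq j$.}
\end{equation}
Its allocation is temporal-EF2 and $1/2$-temporal-EF1. For every $k\ge1$, it is $k/(k+1)$-EF1 at all times $t\ge(k+1)n-1$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:count} with $s=2$ gives \eqref{eq:additive} and EF2. If $|A_i^t|\ge k$, then $\beta_i\le v_i(A_i^t)/k$, so \eqref{eq:additive} gives $k/(k+1)$-EF1 for $i$. By Theorem~\ref{thm:main}, this applies for $t\ge(k+1)n-1$, and with $k=1$ for $t\ge n$. For $t<n$ every bundle has at most one good, so the allocation is EF1.
\end{proof}

By Theorem~\ref{thm:short}, EF2 cannot be replaced by EF1, the factor $1/2$ cannot be raised, and the term $\beta_i$ in \eqref{eq:additive} cannot be lowered, however long an initial period we ignore. Moreover, as $t/n\to\infty$, the best EF1 factor that can be guaranteed from time $t$ onward is $1-(1+o(1))\,n/t$, and Algorithm~\ref{alg:queue} attains it.

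\begin{corollary}\label{cor:mms}
The allocation of Algorithm~\ref{alg:queue} is $1/(2n-1)$-temporal-MMS. Moreover, for every agent $i$ and time $t$:
\begin{enumerate}[leftmargin=20pt,itemsep=2pt]
\item If $\beta_i=0$ or $\beta_i=\alpha_i$, then $v_i(A_i^t)\ge\mu_i(t)$.
\item $v_i(A_i^t)\ge v_i(M_t)/n-\alpha_i-\beta_i$.
\item If $h_i(M_t)\ge kn$ for an integer $k\ge1$, then $v_i(A_i^t)\ge\max\{\frac12,\frac{k}{k+2}\}\,\mu_i(t)$.
\end{enumerate}
In particular, the MMS factor of every agent tends to $1$ as $t\to\infty$.
\end{corollary}
\begin{proof}
The first claim follows from Corollary~\ref{cor:envy} and Lemma~\ref{lem:mms}. In part~1 we have $\mu_i(t)=\alpha_i\lfloor h_i(M_t)/n\rfloor$, so part~2 of Theorem~\ref{thm:main} applies. For part~2, \eqref{eq:additive} gives $v_i(A_j^t)\le v_i(A_i^t)+\alpha_i+\beta_i$, and we average over all bundles.

In part~3 we have $v_i(A_i^t)\ge k\alpha_i$, so part~2 gives $\mu_i(t)\le(1+2/k)\,v_i(A_i^t)$. If $|A_i^t|\ge2$, then $v_i(A_i^t)\ge\alpha_i+\beta_i$, and part~2 also gives $\mu_i(t)\le2v_i(A_i^t)$. If $|A_i^t|=1$, then $t\le3n-2$. Every partition then has a part with at most two goods, so $\mu_i(t)\le2\alpha_i=2v_i(A_i^t)$.

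The last claim follows from part~1 if $\beta_i=0$. Otherwise it follows from part~2, since $v_i(M_t)\ge t\beta_i$.
\end{proof}

The factor $1/(2n-1)$ is optimal by \citet[Theorem~3.2]{ALMT25}, so one algorithm attains the optimal temporal factors for both EF1 and MMS.

\subsection{Proving Lemma~\ref{lem:safe}}\label{sec:lemma}

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
Let $j$ be the recipient of $g$, and let primes denote quantities after the step. Before the step all sizes lie in $\{c,c+1,c+2\}$, and $j$ is not full. So $|A_j'|\le c+2$, and the first condition of \eqref{eq:safe} is preserved.

For pairs that do not contain $j$, neither the differences nor the relative order change. So fix $i\ne j$. Since $A_i$ is unchanged and $A_j$ grows, $e'_{ij}\le e_{ij}\le1$. By \eqref{eq:identity}, it follows that
\begin{equation}\label{eq:full}
\text{if $i$ is full, then}\quad d'_{ij}=|A_j'|-|A_i|+e'_{ij}\le|A_j'|-c-1.
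\end{equation}
It remains to bound $d'_{ij}$, $d'_{ji}$ and $e'_{ji}$.

\smallskip
\noindent\textbf{Case 1: a high step.} Here $g$ is high for $j$, so $d'_{ji}=d_{ji}-1\le0$ and $e'_{ji}=e_{ji}\le1$. After the step $i$ is ahead of $j$, so we need $d'_{ij}\le1$. If $g$ is low for $i$, then $d'_{ij}=d_{ij}\le1$. If $i$ is full, \eqref{eq:full} gives $d'_{ij}\le1$. Otherwise $i$ was a candidate for $g$, so $j$ was ahead of $i$ before the step. Then $d_{ij}\le0$ and $d'_{ij}\le1$.

\smallskip
\noindent\textbf{Case 2: a low step.} The queue does not change, $|A_j'|=c+1$, and $g$ is low for every agent who is not full. If $i$ is not full, then $d'_{ij}=d_{ij}$. If $i$ is full, \eqref{eq:full} gives $d'_{ij}\le0$. Since $j$ is not full, $d'_{ji}=d_{ji}$. Finally, by \eqref{eq:identity},
\[
e'_{ji}=d_{ji}+(c+1)-|A_i|.
\]
If $|A_i|\ge c+1$, this is at most $d_{ji}\le1$. If $|A_i|=c$, then $i\prec j$ by the choice of $j$. Hence $d_{ji}\le0$ and $e'_{ji}\le1$.
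\end{proof}

\subsection{The Case of Unknown Values}\label{sec:unknown}

If $\alpha_i$ and $\beta_i$ are not given, an agent who has seen only one value cannot tell whether it is high or low. No positive temporal-EF1 factor is then possible, as we note at the end of Section~\ref{sec:interval}. The additive guarantee, however, survives.

\begin{proposition}\label{prop:unknown}
There is a deterministic algorithm that does not know the numbers $\alpha_i,\beta_i$, uses no foresight, satisfies \eqref{eq:additive}, and is temporal-EF2.
\end{proposition}
\begin{proof}
Skip Phase~0 and start the loop of Algorithm~\ref{alg:queue} from the empty allocation and any queue. This state is safe. Call an agent \emph{undecided} while all goods seen so far, including the current one, have the same value for her. We label all goods high for such an agent, and call her full already when she has $c+1$ goods. She therefore never holds more than $c+1$ goods.

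When agent $i$ first sees a second value, we switch to her true labels before assigning the current good. The labels of earlier goods change only if the new value is larger, and then they all become low. In that case $d_{ij}=0$ and $e_{ij}=|A_i|-|A_j|\le1$ for all $j$, so the state remains safe.

The proof of Lemma~\ref{lem:safe} uses three facts about fullness: agents with $c$ goods are not full, agents who are not full have at most $c+1$ goods, and \eqref{eq:full} holds. The first two are still true. So is \eqref{eq:full}, because a full undecided agent has $|A_i|=c+1$ and $e'_{ij}=0$. Hence all states are safe. Lemma~\ref{lem:count} proves the claim for decided agents. For an undecided agent $i$, the bound $d_{ij}\le1$ says that $|A_j|\le|A_i|+1$, so the allocation is even EF1 for her.
\end{proof}

\section{The Power of Long Foresight}\label{sec:foresight}

Theorem~\ref{thm:long} leaves open whether exact EF1 fails for lack of information, or because temporal-EF1 allocations need not exist, as happens for general additive instances. We show that only information is missing, and then use this to match Theorem~\ref{thm:long} up to a constant.

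\subsection{Full Foresight Suffices}

We add dummy goods, low for everyone, at the end of the stream so that it consists of $R$ complete rounds. Backward-Matching (Algorithm~\ref{alg:backward}) assigns these rounds from last to first. It maintains an order $\prec_r$ in which $i\prec_r j$ whenever the goods after round $r$ will at some point put $i$ one high good behind $j$. Round $r$ must then not add to this loss. The difficulty is that round $r$ creates new constraints for earlier rounds, also through the order in which its goods arrive, and these constraints must remain acyclic.

Let $\tau(g)\in\{0,\dots,n-1\}$ be the position of $g$ within its round. For a bijection $\varphi$ from the agents to the goods of a round, let $z_i=h_i(\{\varphi(i)\})$ and $\delta_{ij}=h_i(\{\varphi(j)\})-z_i\in\{-1,0,1\}$.

\begin{algorithm}[ht]
\caption{Backward-Matching}\label{alg:backward}
\begin{algorithmic}[1]
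\State Let $\prec_R$ be any linear order of the agents.
\For{$r=R,R-1,\dots,1$}
\State List the agents as $a_1\prec_r\dots\prec_r a_n$.
\State Choose a bijection $\varphi$ from $N$ to round $r$ that lexicographically maximizes $(z_{a_1},\dots,z_{a_n})$ and, subject to this, lexicographically minimizes $(\tau(\varphi(a_n)),\dots,\tau(\varphi(a_1)))$.\label{line:match}
\State Assign $\varphi(i)$ to $i$, for every $i\in N$.
\State Let $G_r$ be the directed graph on $N$ that has an arc $(i,j)$, for $i\ne j$, if and only if
\Statex \qquad\qquad $\delta_{ij}=1$, \ or \ $\delta_{ij}=0$ and $i\prec_r j$, \ or \ $\delta_{ij}=0$ and $\tau(\varphi(j))<\tau(\varphi(i))$.
\State Let $\prec_{r-1}$ be a topological order of $G_r$, so that $i\prec_{r-1}j$ for every arc $(i,j)$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:offline}
For every personalized $2$-value instance, Algorithm~\ref{alg:backward} computes in polynomial time an allocation in which every agent gets one good per round, and $h_i(A_j^t)\le h_i(A_i^t)+1$ for all $i,j,t$. In particular, this allocation is temporal-EF1.
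\end{theorem}
\begin{proof}
We first establish two properties of the bijection chosen for round $r$.

\smallskip
\noindent\textbf{(a) If $i\prec_r j$, then $\delta_{ij}\le0$.} Otherwise, swapping the goods of $i$ and $j$ raises $z_i$ and affects no agent before $i$. This contradicts the first criterion in line~\ref{line:match}.

\smallskip
\noindent\textbf{(b) The graph $G_r$ is acyclic.} Suppose it has a simple cycle, and let every agent on the cycle take the good of her successor. All arcs have $\delta_{ij}\ge0$, so no $z_i$ decreases. By the first criterion, none increases either. So the vector $z$ is unchanged and all arcs of the cycle have $\delta_{ij}=0$. Let $i$ be the last agent of the cycle in $\prec_r$, and let $j$ be her successor. Since $j\prec_r i$, the arc $(i,j)$ exists only because $\tau(\varphi(j))<\tau(\varphi(i))$. Thus $i$ obtains an earlier good and no agent after $i$ is affected. This contradicts the second criterion.

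\smallskip
By (b), the algorithm is well defined. For $s\le t$, let $D_{ij}(s,t)=h_i(A_j^t\setminus A_j^s)-h_i(A_i^t\setminus A_i^s)$. We show by downward induction on $r$ that
\begin{equation}\label{eq:backward}
D_{ij}(rn,t)\le\ind{i\prec_r j}\qquad\text{for all $i\ne j$ and $rn\le t\le Rn$.}
\end{equation}
This is trivial for $r=R$. Assume it for some $r\ge1$. It suffices to show that $D_{ij}((r-1)n,t)\le1$, with equality only if $(i,j)$ is an arc of $G_r$.

\smallskip
\noindent\textbf{Case 1: $t\le rn$.} Agent $j$ gets one good in round $r$, so the quantity is at most $1$. Equality means that $\varphi(j)$ is high for $i$ and has arrived, while $\varphi(i)$ is low for $i$ or has not arrived. So either $\delta_{ij}=1$, or $\delta_{ij}=0$ and $\tau(\varphi(j))<\tau(\varphi(i))$. In both cases $(i,j)$ is an arc.

\smallskip
\noindent\textbf{Case 2: $t>rn$.} The quantity equals $\delta_{ij}+D_{ij}(rn,t)\le\delta_{ij}+\ind{i\prec_r j}$, which is at most $1$ by (a). Equality requires $\delta_{ij}=1$, or $\delta_{ij}=0$ and $i\prec_r j$. Again $(i,j)$ is an arc.

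\smallskip
Taking $r=0$ in \eqref{eq:backward} gives $h_i(A_j^t)\le h_i(A_i^t)+1$. Bundle sizes always differ by at most one, so Lemma~\ref{lem:count} with $s=1$ gives temporal-EF1. Finally, line~\ref{line:match} is a maximum weight perfect matching problem in which the pair $(a_p,g)$ has weight $n^n2^{n-p}h_{a_p}(\{g\})-n^{p-1}\tau(g)$. Indeed, the second terms of any matching sum to less than $n^n$. These weights have $O(n\log n)$ bits.
\end{proof}

\subsection{Foresight of Any Length}

The loss in \eqref{eq:additive} matters only while bundles are small. So we spend all our foresight on getting through the first rounds, and then switch to the queue.

\begin{theorem}\label{thm:hybrid}
Let $k\ge1$. With foresight of length $kn-1$, a deterministic polynomial-time algorithm builds, on every personalized $2$-value instance, an allocation that is temporal-EF2 and $k/(k+1)$-temporal-EF1.
\end{theorem}
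\begin{proof}
If $m<kn$, the whole stream is visible at time $1$ and Theorem~\ref{thm:offline} applies. Otherwise, run Algorithm~\ref{alg:backward} on the first $kn$ goods followed by $n$ fictitious goods that are high for everyone. Assign the real goods accordingly. The allocation is EF1 up to time $kn$.

Let the queue be the order in which the agents would receive the fictitious goods. At time $kn$ all bundles have size $k$, so $e_{ij}=d_{ij}\le1$. If $j\prec i$, apply Theorem~\ref{thm:offline} at the moment when $j$ receives her fictitious good. It gives $d_{ij}+1\le1$. So the state at time $kn$ is safe, and we continue with the loop of Algorithm~\ref{alg:queue}. By Lemmas~\ref{lem:safe} and~\ref{lem:count}, EF2 and \eqref{eq:additive} hold at all later times. Every bundle then has at least $k$ goods, so \eqref{eq:additive} gives $k/(k+1)$-EF1.
\end{proof}

Let $\rho(n,\ell)$ be the supremum of all $\rho$ for which some deterministic algorithm with foresight of length $\ell$ is $\rho$-temporal-EF1 on all personalized $2$-value instances with $n$ agents. Theorems~\ref{thm:short}, \ref{thm:long} and~\ref{thm:hybrid}, together with Corollary~\ref{cor:envy}, give the following.

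\begin{corollary}\label{cor:tradeoff}
If $\ell\le(n-2)/3$, then $\rho(n,\ell)=1/2$. For all $n\ge2$ and $\ell\ge0$,
\[
\frac{1}{2\lceil(\ell+1)/n\rceil+7}\ \le\ 1-\rho(n,\ell)\ \le\ \frac{1}{\max\{1,\lfloor(\ell+1)/n\rfloor\}+1}\,.
\]
\end{corollary}

\section{Going Beyond Two Values}\label{sec:interval}

Theorem~\ref{thm:main} uses only the labels ``high'' and ``low'', so it holds for any labeling. Following \citet{ALMT25}, we label the goods of an interval-restricted instance by thresholds. We gain by choosing the threshold according to the fairness notion.

\begin{theorem}\label{thm:interval}
For personalized interval-restricted instances, each of the following can be guaranteed to every agent $i$, at every step, by a deterministic algorithm without foresight:
\begin{enumerate}[leftmargin=20pt,itemsep=2pt]
\item $1/\min\{\alpha_i,\ 1+\sqrt{2\alpha_i}\}$-EF1;
\item $1/\min\{\alpha_i,\ 1+2\sqrt{(n-1)\alpha_i}\}$-MMS.
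\end{enumerate}
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:queue}, labeling $g$ high for $i$ when $v_i(g)\ge\theta_i$, for a threshold $\theta_i\in[1,\alpha_i]$. Fix $i$ and write $\alpha=\alpha_i$ and $\theta=\theta_i$. Both claims are trivial for $t<n$, so let $t\ge n$.

If the minimum in the statement is $\alpha$, take $\theta=1$. All goods are then high, so $|A_j|\le|A_i|+1$ for all $j$, and $t<n(|A_i|+1)$. Hence both $v_i^-(A_j)$ and $\mu_i(t)$ are at most $\alpha|A_i|\le\alpha\,v_i(A_i)$.

For the other cases, let $x=h_i(A_i)$ and $y=\bar h_i(A_i)$. Then $x+y\ge1$ and $v_i(A_i)\ge x\theta+y$. By Theorem~\ref{thm:main}, after its best good is removed, $A_j$ has at most $x+y+1$ goods, of which at most $x$ are high. Therefore
\begin{equation}\label{eq:interval}
v_i^-(A_j)\le x\alpha+(y+1)\theta.
\end{equation}

For part~1, we may assume $\alpha>1+\sqrt{2\alpha}$, so $\alpha>2$. Take $\theta=\sqrt{\alpha/2}$. By \eqref{eq:interval} and $x+y\ge1$,
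\[
v_i^-(A_j)\le(1+\alpha/\theta)\,x\theta+2\theta y\le(1+\sqrt{2\alpha})(x\theta+y).
\]

For part~2, let $K=1+2\sqrt{(n-1)\alpha}$ and assume $\alpha>K$, so $\alpha>n-1$. Take $\theta=\sqrt{\alpha/(n-1)}$. Then $K=1+2(n-1)\theta=1+2\alpha/\theta$. If $x=0$, then $y\ge1$, and Lemma~\ref{lem:mms} and \eqref{eq:interval} give
\[
\mu_i(t)\le v_i(A_i)+2(n-1)\theta y\le K\,v_i(A_i).
\]
If $x\ge1$, every other bundle is worth at most $(x+1)\alpha+(y+1)\theta\le(1+2\alpha/\theta)\,x\theta+\theta y\le K\,v_i(A_i)$. So $\mu_i(t)\le v_i(M_t)/n\le K\,v_i(A_i)$.
\end{proof}

These bounds are tight up to small constants. For two agents, the EF1 bound below follows from \citet{WW25}; see also \citet{AGMP26}.

\begin{theorem}\label{thm:interval-lb}
Let $\alpha>1$ and $\varepsilon>0$. On interval-restricted instances with values in $[1,\alpha]$, no deterministic algorithm without foresight is $(1/\sqrt\alpha+\varepsilon)$-temporal-EF1, and none is $\big(1/\min\{\alpha,\sqrt{(n-1)\alpha}\}+\varepsilon\big)$-temporal-MMS.
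\end{theorem}
\begin{proof}
Fix $\gamma\in[1,\alpha]$. Each of the first $n$ goods is worth $\alpha$ to the agents who already hold a good. To the other agents, $g_1,\dots,g_{n-1}$ are worth $\gamma$ and $g_n$ is worth $1$. If some agent has no good at time $n$, both factors are $0$. So we may name the agents so that agent $i$ holds $g_i$. Each agent $i<n$ values her own good at $\gamma$ and each $g_j$ with $j>i$ at $\alpha$. Agent $n$ values her own good at $1$ and all others at $\gamma$.

For EF1, take $\gamma=\sqrt\alpha$, and let $g_{n+1}$ be worth $\gamma$ to agent $n$ and $\alpha$ to everyone else. If it goes to an agent $j\ge2$, then $v_1^-(A_j)=\alpha$ and $v_1(A_1)=\gamma$. If it goes to agent $1$, then $v_n^-(A_1)=\gamma$ and $v_n(A_n)=1$. Either way the factor is at most $1/\sqrt\alpha$.

For MMS, take $\gamma=\max\{1,\sqrt{\alpha/(n-1)}\}$, so that $K:=\alpha/\gamma=\min\{\alpha,\sqrt{(n-1)\alpha}\}$. Let $n-1$ more goods arrive, each worth $\alpha$ to everyone. Suppose that $g_{n+i}$ does not go to agent $i$ for some $i<n$, and take the least such $i$. At time $n+i$, agent $i$ still has value $\gamma$, but she has seen $n$ goods of value $\alpha$. Her factor is thus at most $1/K$. If there is no such $i$, agent $n$ ends with value $1$. Keeping the first $n$ goods together and the others as singletons shows that $\mu_n(2n-1)\ge\min\{\alpha,(n-1)\gamma+1\}\ge K$.
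\end{proof}

Thus the best MMS factor is exactly $1/\alpha$ for $\alpha\le n-1$, and in all cases the bounds of the two theorems differ by a factor below $3$. Note also that each agent uses only two values in the EF1 construction, namely $\{\sqrt\alpha,\alpha\}$ or $\{1,\sqrt\alpha\}$. Letting $\alpha\to\infty$ shows that no positive temporal-EF1 factor is possible for personalized $2$-value instances when the agents' values are not given in advance.

\section{Discussion and Open Questions}\label{sec:discussion}

For personalized $2$-value instances, the price of deciding online is exactly one low-valued good on top of EF1, regardless of the number of agents. Foresight makes this loss relatively smaller, at the rate $n/\ell$, and exact EF1 becomes possible once the whole stream is known.

Some constants remain open. The two sides of Corollary~\ref{cor:tradeoff} differ by a factor of $2+o(1)$ as $\ell/n\to\infty$. The first $\ell$ with $\rho(n,\ell)>1/2$ lies above $(n-2)/3$ and is at most $2n-1$, but we have not located it. We also do not know the exact constants in Section~\ref{sec:interval}, or whether the factor $1/2$ in part~3 of Corollary~\ref{cor:mms} is optimal.

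The most interesting next case is that of three values. Approximate EF1 is then impossible online, but we do not know whether EF$k$ can be maintained for some $k$ independent of $n$, or whether temporal-EF1 allocations of goods always exist.

\end{document}
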